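\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Conventions}

\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\tS}{\tilde{\mathcal S}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\K}{\mathbb K}

\begin{document}

\title[Flat duals of $F$-manifolds]{Flat duals of $F$-manifolds with special families of connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:} We strengthen the David--Strachan duality for $F$-manifolds with special families of connections. We characterize it intrinsically and show that the eventual identities with a flat dual are the invertible elements of a Lie algebra, which is shared by all the duals. On an indecomposable semi-simple $F$-manifold of dimension $n$ this algebra is either infinite dimensional, in cases which we determine, or of dimension at most $\max(n,3)$. The bound is attained by Frobenius manifolds for every $n\geq 2$. Without semi-simplicity no bound linear in $n$ holds.

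\tableofcontents

\section{Introduction}

Hertling and Manin \cite{HM} isolated the following part of the structure of a Frobenius manifold.

\begin{defn}
An $F$-manifold $(M,\circ,e)$ is a manifold whose tangent spaces are commutative associative algebras, with product $\circ$ and unit field $e$, such that
$$
L_{X\circ Y}(\circ)=X\circ L_Y(\circ)+Y\circ L_X(\circ)
$$
for all vector fields $X$ and $Y$.
\end{defn}

Every invertible vector field $\E$ is the unit of a second product,
\begin{equation}\label{star}
X*Y:=X\circ Y\circ\E^{-1}.
\end{equation}
Manin \cite{manin} calls $\E$ an eventual identity when $(M,*,\E)$ is again an $F$-manifold. The model is the Euler field of a Frobenius manifold, which gives Dubrovin's almost duality \cite{D2}. David and Strachan characterized eventual identities in \cite{DS1}. The main theorem of their paper \cite{DS2} lifts the passage from $\circ$ to $*$ to an involution on special families of compatible connections.

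Dubrovin's duality takes flat connections to flat connections, but the duality of \cite{DS2} in general does not. For one given $\E$, Section 8 of \cite{DS2} reduces the flatness of the dual to an overdetermined system for an auxiliary vector field. Later work concerns mainly Euler fields and their powers. An Euler field $E$ which is affine in flat coordinates has a flat dual; this is the theory of bi-flat $F$-manifolds \cite{AL1,KMS}. For Frobenius manifolds, Romano \cite{Ro} found when $E^2$ gives a third flat metric. Arsie and Lorenzoni \cite{AL2} studied multi-flat structures, where the duals by $e,E,\dots,E^{N-1}$, normalized to have parallel units, are all flat. They showed that $N>3$ is in general impossible in the semi-simple case. For a single Jordan block in dimension three they found that four flat structures force infinitely many.

Our aim is a form of the duality theorem which treats all eventual identities at once and says which of them have a flat dual, together with an optimal bound on how many such eventual identities there can be.

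\subsection{Outline}

Section \ref{prelim} fixes notation and states the results of \cite{DS1,DS2} on which we build.

Section \ref{duality} contains our main result, Theorem \ref{main}, which holds on every $F$-manifold and contains the main theorem of \cite{DS2}. We encode a special family by a first order differential operator $\delta$. The dual family consists of all compatible torsion-free connections for $*$ with the same $\delta$, and it is non-empty exactly when $\E$ is an eventual identity. This gives a composition law, of which the involution is one case. The first order symmetries of $\delta$ define a Lie algebra $\g$ of vector fields. Under a necessary curvature condition, the dual by $\E$ contains a flat connection if and only if $\E\in\g$. One consequence is that four flat structures force infinitely many on every $F$-manifold, in every dimension (see Corollary \ref{conseq}).

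In Section \ref{semisimple} we describe $\g$ on semi-simple $F$-manifolds of dimension $n$ (see Theorem \ref{structure}). We determine when it is infinite dimensional. In all other cases $\dim\g\leq 3\lfloor n/2\rfloor$, and $\dim\g\leq\max(n,3)$ if the family is indecomposable.

Section \ref{frob} deals with Frobenius and bi-flat manifolds. In the absence of resonances we compute $\g$ exactly (see Theorem \ref{nonres}). For instance, on the orbit space of an irreducible Coxeter group of rank at least three, the only flat duals are those of Dubrovin.

In Section \ref{examples} we show that both bounds are attained by Frobenius manifolds for every $n\geq2$. Thus the bound three of \cite{AL2} does not extend from powers of the Euler field to general eventual identities. We also show that semi-simplicity cannot be dropped: without it, $\dim\g$ can be finite and larger than $n^2/4$.

\section{Preliminary material}\label{prelim}

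\begin{conv}{\rm
We work with smooth manifolds ($\K=\mathbb R$) or with holomorphic ones ($\K=\mathbb C$), and $n=\dim M$. We write $\C_X(Y)=X\circ Y$ and denote by $\A\subset\mathrm{End}(TM)$ the bundle of all multiplication operators $\C_X$. An endomorphism $B$ belongs to $\A$ if and only if $B(Y)=B(e)\circ Y$ for all $Y$. The products $\circ$ and $*$ have the same bundle $\A$. Euler fields have weight one, that is, $L_E(\circ)=\circ$, so that $[e,E]=e$.}
\end{conv}

\subsection{Eventual identities}

By \cite{DS1}, an invertible vector field $\E$ is an eventual identity if and only if
\begin{equation}\label{char}
L_\E(\circ)(X,Y)=[e,\E]\circ X\circ Y,\quad\forall X,Y.
\end{equation}
In that case its powers are eventual identities, and
\begin{equation}\label{witt}
[\E^a,\E^b]=(b-a)\,\E^{a+b-1}\circ[e,\E],\quad a,b\in\mathbb Z .
\end{equation}
As in \cite{CLS}, any solution of (\ref{char}), invertible or not, is called a pseudo-eventual identity.

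\begin{lem}\label{pseudo}
A vector field $\E$ is a pseudo-eventual identity if and only if $L_\E$ preserves the local sections of $\A$.
\end{lem}

\begin{proof}
We have $L_\E(\C_X)(Y)=L_\E(\circ)(X,Y)+[\E,X]\circ Y$. Moreover, $L_\E(\circ)(X,e)=[e,\E]\circ X$ for any $\E$. So $L_\E(\C_X)\in\A$ for all $X$ exactly when (\ref{char}) holds.
\end{proof}

\subsection{Special families of connections}

A connection $\nabla$ is compatible with $\circ$ if $\nabla_X(\circ)(Y,Z)$ is symmetric in $X,Y,Z$. For a torsion-free $\nabla$ and a section $B$ of $\mathrm{End}(TM)$ we have
\begin{gather}
(d^\nabla B)(X,Y)=\nabla_X(B)(Y)-\nabla_Y(B)(X),\nonumber\\
L_Z(\circ)(X,Y)=\nabla_Z(\circ)(X,Y)-\nabla_{X\circ Y}Z+\nabla_XZ\circ Y+X\circ\nabla_YZ.\label{lie}
\end{gather}
The next lemma does not use the $F$-manifold condition.

\begin{lem}\label{compat}
Let $\circ$ be commutative and associative with unit $e$. A torsion-free connection $\nabla$ is compatible with $\circ$ if and only if
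\begin{equation}\label{dC}
(d^\nabla\C_Z)(X,Y)=\nabla_XZ\circ Y-\nabla_YZ\circ X,\quad\forall X,Y,Z.
\end{equation}
In that case $\nabla e$ is a section of $\A$ and $L_e(\circ)=0$.
\end{lem}

\begin{proof}
The first claim follows from $\nabla_X(\C_Z)(Y)=\nabla_X(\circ)(Z,Y)+\nabla_XZ\circ Y$. Taking $Z=Y=e$ in (\ref{dC}) gives $\nabla_Xe=V\circ X$, with $V=\nabla_ee$. Then $\nabla_e(\circ)(X,Y)=\nabla_X(\circ)(e,Y)=-V\circ X\circ Y$, and (\ref{lie}) gives $L_e(\circ)=0$.
\end{proof}

A special family \cite{DS2} is the set of connections $\tn_XY+V\circ X\circ Y$, where $\tn$ is a fixed compatible torsion-free connection and $V$ runs over all vector fields. All its members are compatible and torsion-free. For such a connection, with curvature $R$, put
$$
T(X,Y,Z):=\C_XR_{Y,Z}+\C_YR_{Z,X}+\C_ZR_{X,Y}.
$$
The condition $T=0$ comes from \cite{LPR} and generalizes the integrability condition of Tsarev \cite{Ts}.

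\begin{thm}[\cite{DS2}, Sections 5 and 7]\label{DS}
Let $\tS$ be a special family on $(M,\circ,e)$, let $\tn\in\tS$, and let $\E$ be an eventual identity.

i) The connections
\begin{equation}\label{DSformula}
\E\circ\tn_X(\E^{-1}\circ Y)-\tn_{\E^{-1}\circ Y}(\E)\circ X+W*X*Y,
\end{equation}
with $W$ arbitrary, form a special family on $(M,*,\E)$. Repeating the construction with the eventual identity $e$ gives back $\tS$.

ii) If one connection in either family satisfies $T=0$, with $T$ formed using the product of that family, then all connections in both families do.
\end{thm}

When $T=0$ we call $\tS$ semi-Hamiltonian. Any family with a flat member is semi-Hamiltonian. We shall use part {\it ii)} of Theorem \ref{DS}, while part {\it i)} will be recovered from Theorem \ref{main}.

\section{Duality and symmetries of special families}\label{duality}

\subsection{The operator of a special family}

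Let $\nabla$ and $\nabla+S$ be torsion-free, so that $S$ is symmetric. Then
\begin{equation}\label{change}
(d^{\nabla+S}B-d^\nabla B)(X,Y)=S(X,BY)-S(Y,BX).
\end{equation}
The right hand side vanishes for all $B\in\A$ if and only if
\begin{equation}\label{same}
S(X,Y)=S(e,X\circ Y),\quad\forall X,Y.
\end{equation}
Sufficiency is clear, and necessity follows by putting $Y=e$ in (\ref{change}). In particular, all members of a special family $\tS$ define the same operator
$$
\delta B:=d^{\tn}B,\qquad B\ \text{a local section of}\ \A .
$$

Let $\E$ be a pseudo-eventual identity and $K$ a section of $\A$. The operator $\Lambda=L_\E+K$ acts on $TM$-valued forms, with $K$ acting on the values. By Lemma \ref{pseudo} it preserves the local sections of $\A$, regarded as $TM$-valued $1$-forms.

\begin{defn}
The operator $\Lambda=L_\E+K$ is a symmetry of $\tS$ if $\Lambda(\delta B)=\delta(\Lambda B)$ for all local sections $B$ of $\A$. We denote by $\hat\g$ the space of symmetries and put
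$$
\g:=\{\E:\ L_\E+K\in\hat\g\ \text{for some}\ K\},\qquad \p:=\{\E:\ L_\E\in\hat\g\}.
$$
\end{defn}

Since $\A$ is commutative,
$$
[L_{\E_1}+K_1,L_{\E_2}+K_2]=L_{[\E_1,\E_2]}+\big(L_{\E_1}(K_2)-L_{\E_2}(K_1)\big),
$$
which is an operator of the same type. A commutator of operators commuting with $\delta$ commutes with $\delta$. Hence $\hat\g$ is a Lie algebra, and $\p\subset\g$ are Lie algebras of vector fields. By Lemma \ref{pseudo}, all three depend only on the pair $(\A,\delta)$.

\subsection{The duality theorem}

For any invertible vector field $\E$, let $\D_\E(\tS)$ be the set of all torsion-free connections $\nabla$ which are compatible with the product (\ref{star}) and satisfy $d^\nabla B=\delta B$ for all local sections $B$ of $\A$.

\begin{thm}\label{main}
Let $\tS$ be a special family on an $F$-manifold $(M,\circ,e)$, let $\tn\in\tS$, and let $\E$ be an invertible vector field.

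i) The set $\D_\E(\tS)$ is non-empty if and only if $\E$ is an eventual identity. It is then a special family on $(M,*,\E)$, equal to the family (\ref{DSformula}). Its members are the connections
\begin{equation}\label{nablaK}
\nabla^K_XY:=\tn_XY-\tn_{X*Y}\E+K(X*Y),
\end{equation}
where $K$ is any section of $\A$, and $\nabla^K\E=K$.

ii) Let $\E$ be an eventual identity. Then $(M,\circ,e)$ and $(M,*,\E)$ have the same eventual identities, and for each of them, say $\mathcal F$,
$$
\D_{\mathcal F}(\D_\E(\tS))=\D_{\mathcal F}(\tS).
$$
In particular $\D_e(\D_\E(\tS))=\tS$. The families $\tS$ and $\D_\E(\tS)$ have the same Lie algebras $\hat\g$, $\g$ and $\p$.

iii) Let $\E$ be an eventual identity. The connection $\nabla^K$ is flat if and only if $\tS$ is semi-Hamiltonian and $L_\E+K\in\hat\g$. Hence, for a semi-Hamiltonian family, the eventual identities whose dual family contains a flat connection are exactly the invertible elements of the Lie algebra $\g$. Those whose dual connection with parallel unit is flat are exactly the invertible elements of $\p$.
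\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{lemK}
Every element of $\D_\E(\tS)$ is of the form (\ref{nablaK}). Conversely, $\nabla^K$ belongs to $\D_\E(\tS)$ if and only if (\ref{char}) holds.
\end{lem}

\begin{proof}
Let $\nabla=\tn+S$ belong to $\D_\E(\tS)$. By (\ref{same}),
$$
S(X,Y)=S(e,X\circ Y)=S(X*Y,\E)=\nabla_{X*Y}\E-\tn_{X*Y}\E .
$$
Lemma \ref{compat}, applied to $*$, shows that $K:=\nabla\E$ is a section of $\A$. So $\nabla=\nabla^K$.

Conversely, $\nabla^K-\tn$ depends on $X$ and $Y$ only through $X\circ Y$. Thus $\nabla^K$ is torsion-free and $d^{\nabla^K}=\delta$ on $\A$. Put $N=L_\E(\circ)$. The compatibility of $\tn$ and (\ref{lie}) give
\begin{align*}
\tn_X(\E\circ Z)&=\E\circ\tn_XZ+Z\circ\tn_X\E+\tn_\E(\circ)(X,Z)\\
&=\E\circ\tn_XZ-X\circ\tn_Z\E+\tn_{X\circ Z}\E+N(X,Z).
\end{align*}
Since $X*(\E\circ Z)=X\circ Z$, it follows that
\begin{equation}\label{KEZ}
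\nabla^K_X(\E\circ Z)=\E\circ\tn_XZ-X\circ\tn_Z\E+N(X,Z)+K(X\circ Z).
\end{equation}
The operator of $*$-multiplication by $\E\circ Z$ is $\C_Z$. By Lemma \ref{compat}, applied to both products, $\nabla^K$ is therefore compatible with $*$ if and only if
$$
\tn_XZ\circ Y-\tn_YZ\circ X=\nabla^K_X(\E\circ Z)*Y-\nabla^K_Y(\E\circ Z)*X .
$$
By (\ref{KEZ}) this says that $N(X,Z)\circ Y=N(Y,Z)\circ X$, or equivalently that $N(X,Z)=X\circ N(e,Z)$. As $N(e,Z)=[e,\E]\circ Z$, this is (\ref{char}).
\end{proof}

\begin{lem}\label{lemR}
Let $\nabla$ be a compatible torsion-free connection on $(M,\circ,e)$ and let $\Lambda=L_e+\nabla e$. Then
\begin{equation}\label{curv}
R_{X,Y}Z=T(e,X,Y)Z-(\Lambda\delta\C_Z-\delta\Lambda\C_Z)(X,Y).
\end{equation}
In particular, $\nabla$ is flat if and only if $T=0$ and $\Lambda$ is a symmetry.
\end{lem}

\begin{proof}
On vector fields $\Lambda=\nabla_e$, because $\nabla$ is torsion-free. Since $L_e(\circ)=0$ and $\nabla e\in\A$,
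$$
\Lambda(Z\circ Y)=\nabla_eZ\circ Y+Z\circ[e,Y],\qquad \Lambda\C_Z=\C_{\nabla_eZ}.
$$
Both sides of (\ref{curv}) are tensorial in $X$ and $Y$, and $e$ has no zeros. So we may assume that $X$ and $Y$ commute with $e$. Then (\ref{dC}) gives
\begin{align*}
(\Lambda\delta\C_Z)(X,Y)&=\nabla_e\nabla_XZ\circ Y-\nabla_e\nabla_YZ\circ X,\\
(\delta\Lambda\C_Z)(X,Y)&=\nabla_X\nabla_eZ\circ Y-\nabla_Y\nabla_eZ\circ X.
\end{align*}
The difference is $Y\circ R_{e,X}Z+X\circ R_{Y,e}Z=T(e,X,Y)Z-R_{X,Y}Z$. The last statement follows, because $R=0$ implies $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{lemK} gives the first claim of {\it i)} and formula (\ref{nablaK}), from which $\nabla^K\E=K$ is immediate. The family is special because $K(X*Y)=K(\E)*X*Y$. By (\ref{KEZ}) and (\ref{char}), $\nabla^K$ is the connection (\ref{DSformula}) with $W=\E\circ([e,\E]+K(e))$.

For {\it ii)}, note that $\tS$ and $\D_\E(\tS)$ have the same pair $(\A,\delta)$. A vector field $\mathcal F$ is invertible exactly when the map $B\mapsto B(\mathcal F)$ from $\A$ to $TM$ is bijective. The twisted product with unit $\mathcal F$ is then the one for which $B(\mathcal F)$ acts as $B$. Together with Lemma \ref{pseudo}, this shows that the eventual identities, the twisted products and the sets $\D_{\mathcal F}$ depend only on $(\A,\delta)$, as do the three Lie algebras. Finally, $\D_e(\tS)=\tS$ by (\ref{nablaK}).

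For {\it iii)}, apply Lemma \ref{lemR} to $\nabla^K$ on $(M,*,\E)$. The operator $\Lambda$ of that lemma is $L_\E+K$. By Theorem \ref{DS} {\it ii)}, $\nabla^K$ satisfies $T=0$ if and only if $\tS$ is semi-Hamiltonian.
\end{proof}

\begin{rem}{\rm
Two ingredients have precedents. The idea of relating dual connections through $d^\nabla$ is due to Arsie and Lorenzoni \cite{AL1}, and the case $K=0$ of the first half of Lemma \ref{lemK} is in Section 2.2 of \cite{AL3}. For a parallel unit, the splitting of flatness into $T=0$ and invariance under the unit is used in \cite{AL2,ABLR}. What we add is the algebra $\hat\g$, which handles all eventual identities and all members of their dual families together.}
\end{rem}

\subsection{Consequences}

We say that an eventual identity has a flat dual if its dual family contains a flat connection.

\begin{cor}\label{conseq}
Let $\tS$ be a special family on an $F$-manifold, containing a flat connection $\tn$.

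i) If $\E_1$ and $\E_2$ have flat duals, then so do their constant linear combinations and $[\E_1,\E_2]$, wherever these are invertible.

ii) Let $E$ be an invertible Euler field. If $E^k$ has a flat dual for one $k\geq3$, then $E^m$ has a flat dual for all $m\geq0$. If $\tn e=0$, the same holds for the dual connections with parallel unit.

iii) A pseudo-eventual identity $\E$ belongs to $\p$ if and only if $\tn^2_{X,Y}\E=\tn^2_{e,X\circ Y}\E$ for all $X,Y$.
\end{cor}

\begin{proof}
Claim {\it i)} holds because $\g$ is a Lie algebra. For {\it ii)}, we have $e\in\g$ by Lemma \ref{lemR}. By (\ref{witt}), bracketing $E^k$ repeatedly with $e$ gives $E,E^2,E^3\in\g$. Then $[E^2,E^m]=(m-2)E^{m+1}$ gives the higher powers. If $\tn e=0$, then $e\in\p$ and the same argument applies to $\p$.

For {\it iii)}, the expression $(L_\E\delta B-\delta L_\E B)(X,Y)$ is the right hand side of (\ref{change}) with $S=L_\E\tn$. For a flat torsion-free connection $L_\E\tn=\tn^2\E$. Now use (\ref{same}).
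\end{proof}

Part {\it ii)} shows that every four-flat $F$-manifold in the sense of \cite{AL2} is $N$-flat for all $N$. Part {\it iii)} contains the flatness of the dual of an affine Euler field \cite{AL1,KMS}.

\section{Flat duals of semi-simple $F$-manifolds}\label{semisimple}

\subsection{Symmetries in canonical coordinates}

Let $u^1,\dots,u^n$ be canonical coordinates on a box $U$, that is, on a product of intervals or discs. Thus $\partial_i\circ\partial_i=\partial_i$ and $\partial_i\circ\partial_j=0$ for $i\neq j$. The sections of $\A$ are the diagonal endomorphisms. By Lemma \ref{pseudo}, the pseudo-eventual identities are the fields
$$
\E=\sum_if_i(u^i)\,\partial_i .
$$

We recall two facts from \cite{LPR}. First, a torsion-free connection is compatible if and only if $\Gamma^i_{jk}=0$ for distinct $i,j,k$ and $\Gamma^i_{jj}=-\Gamma^i_{ij}$ for $i\neq j$. A special family is therefore given by the functions $a_{ij}:=\Gamma^i_{ij}$, $i\neq j$. Second, it is semi-Hamiltonian if and only if
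\begin{equation}\label{tsarev}
\partial_ka_{ij}=a_{ij}a_{jk}+a_{ik}a_{kj}-a_{ij}a_{ik},\qquad i,j,k\ \text{distinct}.
\end{equation}

We assume (\ref{tsarev}) throughout this section. It implies $\partial_ka_{ij}=\partial_ja_{ik}$, so there are nowhere zero functions $H_i$ on $U$ with $\partial_j\log H_i=a_{ij}$ for $j\neq i$. (Only derivatives of logarithms will occur.) By (\ref{tsarev}), the rotation coefficients $\beta_{ij}:=a_{ij}H_i/H_j$ satisfy the Darboux system
\begin{equation}\label{darboux}
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad i,j,k\ \text{distinct}.
\end{equation}

\begin{lem}\label{coord}
Put $\rho_{ij}(\E):=\E(a_{ij})+f_j'a_{ij}$. The operator $L_\E+\mathrm{diag}(K_1,\dots,K_n)$ is a symmetry if and only if
\begin{equation}\label{symA}
\rho_{ij}(\E)=\partial_jK_i=a_{ij}(K_j-K_i),\qquad i\neq j.
\end{equation}
Moreover, $\E\in\g$ if and only if there are functions $\lambda_i(u^i)$ such that
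\begin{equation}\label{symB}
\E(\beta_{ij})=(\lambda_j-\lambda_i-f_j')\,\beta_{ij},\qquad i\neq j.
\end{equation}
\end{lem}

\begin{proof}
For $B=\mathrm{diag}(B_i)$ we have $\delta B(\partial_j,\partial_i)=\theta_{ij}(B)\partial_i-\theta_{ji}(B)\partial_j$, where
\begin{equation}\label{theta}
\theta_{ij}(B)=\partial_jB_i+a_{ij}(B_i-B_j).
\end{equation}
Also $\Lambda B=\mathrm{diag}(\E(B_i)+K_iB_i)$, and the $\partial_i$-component of $(\Lambda\delta B)(\partial_j,\partial_i)$ is $(\E+f_j'+K_i)\theta_{ij}(B)$. Using $[\partial_j,\E]=f_j'\partial_j$, we find
$$
\theta_{ij}(\Lambda B)-(\E+f_j'+K_i)\theta_{ij}(B)=\big(\partial_jK_i-\rho_{ij}\big)B_i+\big(\rho_{ij}-a_{ij}(K_j-K_i)\big)B_j .
$$
This proves the first claim. Now put $\lambda_i=K_i-\E(\log H_i)$. Since $\partial_j\E(\log H_i)=\rho_{ij}$, the equations $\rho_{ij}=\partial_jK_i$ say that $\lambda_i$ depends only on $u^i$. The equations $\rho_{ij}=a_{ij}(K_j-K_i)$ become (\ref{symB}).
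\end{proof}

\subsection{The structure of the Lie algebra}

We call the box $U$ generic if each $\beta_{ij}$ is either identically zero or nowhere zero on $U$, and the same holds for each of the functions
$$
\partial_j\log\frac{\beta_{jk}}{\beta_{jl}},\qquad \partial_j\log\frac{\beta_{kj}}{\beta_{lj}},\qquad \partial_j\partial_m\log\beta_{kl}\quad(j\neq m),
$$
formed from non-zero rotation coefficients. This is a condition on the box and not on the family: the union of the generic boxes is open and dense in any semi-simple $F$-manifold.

On a generic box, draw an arrow $i\to j$ whenever $\beta_{ij}\neq0$. By (\ref{tsarev}) and (\ref{darboux}), $a_{ij}$ and $\beta_{ij}$ depend only on the coordinates of the connected component of this graph which contains the arrow. So the family is a product over the components. We call it indecomposable if the graph, with directions ignored, is connected.

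\begin{defn}\label{free}
An index $j$ is free if there is a function $\psi(u^j)$ such that one of the following holds:

i) no arrow ends at $j$, and $\partial_j\log\beta_{jk}=\psi$ for every arrow $j\to k$;

ii) no arrow starts at $j$, and $\partial_j\log\beta_{kj}=\psi$ for every arrow $k\to j$.
\end{defn}

These notions do not depend on the choice of the $H_i$. We write $\mathrm{Vect}(u^j)$ for the Lie algebra of all fields $f(u^j)\partial_j$.

\begin{thm}\label{structure}
Let $\tS$ be a semi-Hamiltonian special family on a generic box $U$, and let $J$ be the set of free indices.

i) There is a decomposition of Lie algebras
$$
\g=\h\oplus\bigoplus_{j\in J}\mathrm{Vect}(u^j),
$$
where $\h=\{\E\in\g:\ f_j=0\ \text{for all}\ j\in J\}$ is finite dimensional. So $\g$ is finite dimensional if and only if $J$ is empty.

ii) If $\tS$ is indecomposable and $n\geq3$, then a non-zero element of $\h$ has no zeros, and $\dim\h\leq n-|J|$. If $n=2$, then $\dim\h\leq3$.

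iii) If $\g$ is finite dimensional, then $\dim\g\leq3\lfloor n/2\rfloor$.

iv) If $\tS$ contains a flat connection, then for each $j\notin J$ there is a constant $\kappa_j$ such that $f_j'''=\kappa_jf_j'$ for all $\E\in\g$.
\end{thm}

For the proof, say that a nowhere zero function $\phi$ on $U$ has weight $(j)$ if $\E(\phi)=-f_j'\phi$ for all $\E\in\g$. Say that it has weight $(j,m)$, with $j\neq m$, if $\E(\phi)=-(f_j'+f_m')\phi$ for all $\E\in\g$. We call $j$ rigid if some function has weight $(j)$.

\begin{lem}\label{weights}
a) If $i\to j\to k$ with $i\neq k$, then $j$ is rigid.

b) If $j\to m\to j$, then $\beta_{jm}\beta_{mj}$ has weight $(j,m)$.

c) If one of the functions $\partial_j\log(\beta_{jk}/\beta_{jl})$, $\partial_j\log(\beta_{kj}/\beta_{lj})$ is defined and non-zero, then $j$ is rigid.

d) If $j\neq m$ and $\partial_j\partial_m\log\beta_{kl}$ is defined and non-zero, then it has weight $(j,m)$.
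\end{lem}

\begin{proof}
For each arrow $k\to l$, equation (\ref{symB}) reads $\E(\log\beta_{kl})=\lambda_l-\lambda_k-f_l'$. This gives {\it b)}. In case {\it a)}, (\ref{darboux}) shows that $\beta_{ik}\neq0$, and $\beta_{ij}\beta_{jk}/\beta_{ik}$ has weight $(j)$. In case {\it c)}, $\E$ applied to the logarithm of the quotient is independent of $u^j$. Since $\partial_j\E=\E\partial_j+f_j'\partial_j$, the function in the statement has weight $(j)$. In case {\it d)}, we use in the same way that $\partial_j\partial_m$ annihilates $\lambda_l-\lambda_k-f_l'$.
\end{proof}

The substitution $\beta_{ij}\mapsto\beta_{ji}$, $\lambda_i\mapsto f_i'-\lambda_i$ preserves (\ref{darboux}) and (\ref{symB}) and reverses all arrows. We use it below to halve the number of cases.

\begin{lem}\label{partner}
Let $j$ be neither free nor rigid. Then there are an index $m$ and a function of weight $(j,m)$ such that either $m$ is rigid or $\{j,m\}$ is a connected component of the graph.
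\end{lem}

\begin{proof}
By Lemma \ref{weights} {\it a)} and (\ref{darboux}), any index $r$ which is not rigid satisfies
\begin{equation}\label{indep}
\partial_r\beta_{kl}=\beta_{kr}\beta_{rl}=0\quad\text{whenever}\ r\notin\{k,l\}.
\end{equation}

Suppose first that $j$ has both incoming and outgoing arrows. By {\it a)}, it has a single neighbour $m$, and $j\to m\to j$. Part {\it b)} gives a function of weight $(j,m)$. If $m$ has a further neighbour, then $m$ is rigid by {\it a)}. If not, $\{j,m\}$ is a component.

In the remaining case we may assume that no arrow ends at $j$. Since $j$ is not free, some arrow starts at $j$. By {\it c)}, the function $\psi=\partial_j\log\beta_{jk}$ is the same for all arrows $j\to k$. Since $j$ is not free, $\partial_m\psi\neq0$ for some $m\neq j$, and $\partial_m\psi$ has weight $(j,m)$ by {\it d)}.

Assume that $m$ is not rigid. An arrow $j\to k$ with $k\neq m$ would give $\partial_m\psi=0$, by (\ref{indep}) with $r=m$. So $j\to m$ is the only arrow at $j$. No arrow starts at $m$: it could not end at $j$, and so it would make $m$ rigid by {\it a)}. Finally, suppose that $l\to m$ with $l\neq j$. By (\ref{indep}) with $r=j$,
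$$
\partial_j\partial_m\log(\beta_{jm}/\beta_{lm})=\partial_m\psi\neq0,
$$
and {\it c)} would make $m$ rigid. Hence $\{j,m\}$ is a component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $j$ be free, say as in Definition \ref{free} {\it i)}. By (\ref{darboux}), $\beta_{kl}$ is independent of $u^j$ when $j\notin\{k,l\}$. So any $f(u^j)\partial_j$ satisfies (\ref{symB}), with $\lambda_j=-f\psi$ and the other $\lambda_i$ zero. This gives the decomposition in {\it i)}.

We claim that an element $\E\in\h$ is zero if all $f_k$ and $f_k'$ vanish at one point $p$. Let $j\notin J$. By Lemma \ref{partner} there is a function $\phi$ of weight $(j)$ or $(j,m)$. Along the $u^j$-line through $p$, all $f_k$ and $f_k'$ with $k\neq j$ are zero. On this line the equation for $\E(\phi)$ therefore reads
$$
f_j'=-f_j\,\partial_j\log\phi .
$$
Since $f_j$ vanishes at $p$, it vanishes identically. This proves the claim and completes {\it i)}.

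Now let $\E\in\h$ vanish at $p$. At $p$ we have $f_j'=0$ if $j$ is free or rigid. For any other $j$ we have $f_j'+f_m'=0$, with $m$ as in Lemma \ref{partner}. If the graph is connected and $n\geq3$, this $m$ is rigid. Then all $f_j'$ vanish at $p$, and $\E=0$. Evaluation at $p$ thus embeds $\h$ in the span of the $\partial_j$ with $j\notin J$. If $n=2$, the pair $(f_1',f_2')$ satisfies at least one linear relation at $p$, so $\dim\h\leq2+1$. This proves {\it ii)}.

If $J$ is empty, every component has at least two vertices. The system (\ref{symB}) splits over the components. By {\it ii)}, a component with $s\geq2$ vertices contributes at most $\max(s,3)\leq3\lfloor s/2\rfloor$ to $\dim\g$. Summing gives {\it iii)}.

For {\it iv)} we use Lie's classical argument. Let $j\notin J$. The $j$-th components of the elements of $\g$ form a Lie algebra $\g_j$ of vector fields in one variable, of finite dimension $d$. It contains $\partial_j$, because $e\in\g$. So $\g_j$ is the solution space of a linear equation of order $d$ with constant coefficients. Its non-zero elements vanish at a given point to the orders $0,\dots,d-1$, and all these orders occur. The bracket of elements of orders $a\neq b$ has order $a+b-1$. For $d\geq2$ this gives $2d-4\leq d-1$, so $d\leq3$.

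If $d\leq2$, the elements satisfy $f''=\alpha f'$ for a constant $\alpha$, and we take $\kappa_j=\alpha^2$. If $d=3$, brackets realize all three orders, so $\g_j=[\g_j,\g_j]$ and $\mathrm{ad}\,\partial_j$ has trace zero. It also has a kernel. Its characteristic polynomial is therefore $x^3-\kappa_jx$.
\end{proof}

\begin{rem}{\rm
The functions in Lemma \ref{weights} are of the type of Laplace invariants, whose theory in higher dimensions is developed in \cite{KT}. For $n=2$ the alternative between dimension at most three and infinite dimension is essentially the Lie--Ovsiannikov classification of linear hyperbolic equations \cite{Ov}. The infinite case does occur for indecomposable flat families: take $n=2$, $a_{12}=1$ and $a_{21}=0$. Both indices are then free, so every eventual identity has a flat dual.}
\end{rem}

\section{Flat duals of Frobenius and bi-flat manifolds}\label{frob}

By a bi-flat $F$-manifold we mean an $F$-manifold with a flat, compatible, torsion-free connection $\nabla$ and an Euler field $E$, such that $\nabla e=0$ and $\nabla^2E=0$. A Frobenius manifold, with the Levi-Civita connection of its metric $\eta$, is an example. The endomorphism $\V:=\nabla E$ is parallel and $\V(e)=e$. By Corollary \ref{conseq} {\it iii)}, $e$ and $E$ belong to $\p$.

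In this section we work on a generic box in a semi-simple bi-flat $F$-manifold of dimension $n\geq2$, on which the special family of $\nabla$ is indecomposable. We normalize the canonical coordinates by $E=\sum u^i\partial_i$. Then (\ref{symA}) gives
\begin{equation}\label{hom}
e(a_{ij})=0,\qquad E(a_{ij})=-a_{ij}.
\end{equation}
If $M$ is holomorphic, connected and only generically semi-simple, restriction to such a box is injective on $\g$. The upper bounds below then hold on $M$ itself.

\begin{cor}\label{frobbound}
For an indecomposable semi-simple Frobenius manifold of dimension $n\geq2$ we have $\dim\g\leq\max(n,3)$. The components $f_i(u^i)$ of an eventual identity with a flat dual are polynomials of degree at most two.
\end{cor}

\begin{proof}
The metric is diagonal and $\eta(e,\cdot)$ is closed. So $2\eta_{ii}a_{ij}=\partial_j\eta_{ii}=\partial_i\eta_{jj}=2\eta_{jj}a_{ji}$, and every arrow can be reversed. Hence no index is free, and Theorem \ref{structure} applies. Since $E\in\g$, all the constants $\kappa_j$ vanish.
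\end{proof}

\begin{thm}\label{nonres}
Consider an indecomposable semi-simple bi-flat $F$-manifold of dimension $n\geq2$, and assume that no two complex eigenvalues of $\V$ differ by $1$. If $\V$ is annihilated by a polynomial of degree two, then $\g$ is spanned by $e$, $E$ and $E^2$. Otherwise $\g$ is spanned by $e$ and $E$.
\end{thm}

We first record two formulas. For $i\neq j$, the $(i,j)$ entry of $\nabla Z$, where $Z=\sum Z_i\partial_i$, is
\begin{equation}\label{entry}
(\nabla Z)_{ij}=\partial_jZ_i+a_{ij}(Z_i-Z_j).
\end{equation}
With $\V(e)=e$, this gives
\begin{equation}\label{Vij}
\V_{ij}=a_{ij}(u^i-u^j),\qquad \V_{ii}=1-\sum_{k\neq i}\V_{ik}.
\end{equation}

\begin{lem}\label{const}
Under the hypotheses of Theorem \ref{nonres}, every $\E=\sum t_i\partial_i\in\g$ with constant coefficients is a multiple of $e$.
\end{lem}

\begin{proof}
A symmetry of the form $L_0+K$ is a constant scalar. Indeed, (\ref{symA}) gives $K_i=K_i(u^i)$ and $K_i=K_j$ along arrows, and the graph is connected.

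Choose $\Lambda=L_\E+K\in\hat\g$. Then $[L_E,\Lambda]+\Lambda=E(K)+K$ is a constant scalar. Subtracting this constant from $K$, we obtain $E(K)=-K$ and $[L_E,\Lambda]=-\Lambda$. Likewise $[L_e,\Lambda]=e(K)$ is a constant scalar. It satisfies $E(e(K))=-2e(K)$, so it is zero.

Let $P$ be the space of sections $B$ of $\A$ with $\delta B=0$ and $L_eB=0$. It is preserved by $\Lambda$ and by $L_E$. By (\ref{dC}) and $L_e\C_Z=\C_{\nabla_eZ}$, it consists of the $\C_Z$ with $Z$ parallel. For such $Z$ we have $L_E\C_Z=\C_{Z-\V(Z)}$. Identifying $P$ with the space of parallel fields, we obtain $[\V,\Lambda|_P]=\Lambda|_P$. The eigenvalues of $\mathrm{ad}\,\V$ are the differences of the eigenvalues of $\V$, so $\Lambda|_P=0$.

In particular $K=\Lambda(\mathrm{Id})=0$. Then $0=L_\E\C_Z=-\C_{\nabla_Z\E}$ for all parallel $Z$, so $\nabla\E=0$. By (\ref{entry}), $t_i=t_j$ along every arrow.
\end{proof}

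The next lemma needs no assumption on the eigenvalues. For Frobenius manifolds it is the counterpart of Romano's criterion for a third flat metric \cite{Ro}.

\begin{lem}\label{square}
The field $E^2$ belongs to $\g$ if and only if $\V^2=\alpha\V+\gamma\,\mathrm{Id}$ for some constants $\alpha$ and $\gamma$.
\end{lem}

\begin{proof}
From $\partial_ja_{ik}=\partial_ka_{ij}$ and $e(a_{ij})=0$ we get, for any $\E=\sum f_k(u^k)\partial_k$ and $i\neq j$,
$$
\rho_{ij}(\E)=\partial_j\sum_{k\neq i}a_{ik}(f_k-f_i).
$$
For $\E=E$ the sum is $\V_{ii}-1$ and $\rho_{ij}(E)=0$, so $\partial_j\V_{ii}=0$. For $\E=E^2$ the sum is $(2\V_{ii}-1)u^i-z_i$, where $\V(E)=\sum z_i\partial_i$. Hence $\rho_{ij}(E^2)=-\partial_jz_i$.

Since $\nabla(\V(E))=\V^2$, formula (\ref{entry}) gives $\partial_jz_i+a_{ij}(z_i-z_j)=(\V^2)_{ij}$. With $w_i=K_i+z_i$, the system (\ref{symA}) for $E^2$ therefore becomes
\begin{equation}\label{w}
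w_i=w_i(u^i),\qquad a_{ij}(w_i-w_j)=(\V^2)_{ij}\quad(i\neq j).
\end{equation}
If $\V^2=\alpha\V+\gamma\,\mathrm{Id}$, then $w_i=\alpha u^i$ is a solution.

Conversely, let (\ref{w}) hold. By (\ref{hom}) and (\ref{Vij}), $e$ and $E$ annihilate the entries of $\V$. Along each arrow we thus have $e(w_i-w_j)=0$ and $E(w_i-w_j)=w_i-w_j$. The first relation shows that all the $w_i'$ equal one constant $\alpha$. The second gives $w_i-w_j=\alpha(u^i-u^j)$ along arrows, hence for all $i,j$. So $B=\V^2-\alpha\V$ is diagonal. It is also parallel, so its entries are constant and $\delta B=0$. By (\ref{theta}) and connectedness, $B$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonres}]
By Lemma \ref{const} no $\partial_j$ lies in $\g$, so no index is free. By Theorem \ref{structure} {\it iv)} and $E\in\g$, any $\E\in\g$ has components $r_i(u^i)^2+s_iu^i+t_i$ with constant $r_i,s_i,t_i$. We apply Lemma \ref{const} three times. Applied to $[e,[e,\E]]$, it gives $r_i=r$ for all $i$. Applied to $[e,\E]-2rE$, it gives $s_i=s$. Applied to $\E-sE-[E,\E]=2\sum t_i\partial_i$, it gives $t_i=t$. So $\E=rE^2+sE+te$, and Lemma \ref{square} decides whether $r\neq0$ is possible.
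\end{proof}

\begin{cor}
On any connected open subset of the Frobenius manifold of an irreducible finite Coxeter group of rank at least three, the eventual identities with a flat dual are exactly the invertible fields $sE+te$, with $s,t\in\mathbb C$.
\end{cor}

\begin{proof}
This Frobenius manifold is generically semi-simple, and $\V$ has eigenvalues $d_a/d_n$, where $2=d_1<d_2\leq\dots\leq d_{n-1}<d_n$ are the degrees of the group \cite{D1}. They lie in $(0,1]$ and take at least three values. By (\ref{Vij}), each component of the graph gives an eigenvector of $\V$ with eigenvalue $1$, namely the sum of its $\partial_i$. This eigenvalue is simple, so the graph is connected. Now apply Theorem \ref{nonres}.
\end{proof}

\section{Examples}\label{examples}

\subsection{The bounds are optimal}

\begin{ex}\label{sharp}{\rm
Let $n\geq2$ and let $c_1,\dots,c_n$ be non-zero constants with sum zero. Put $\ell=\sum c_iu^i$. On a box where $\ell\neq0$, take the semi-simple product and the metric
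$$
\eta=\ell^{-2}\sum_ic_i\,(du^i)^2,
$$
which arises from a constant Frobenius structure by Dubrovin's inversion \cite{D1}. Its Levi-Civita connection has
$$
a_{ij}=\Gamma^i_{ij}=-\Gamma^i_{jj}=-c_j/\ell\quad(i\neq j),\qquad \Gamma^i_{ii}=-c_i/\ell .
$$
So it is compatible, $e$ is parallel, and (\ref{tsarev}) holds. For the fields
$$
\E=sE+\sum_it_i\partial_i,\qquad \sum_ic_it_i=0,
$$
with $s$ and $t_i$ constant, we have $\E(\ell)=s\ell$ and hence $\rho_{ij}(\E)=0$. By Lemma \ref{coord} they lie in $\p$. One of them is $e$, so $\eta$ is flat by Lemma \ref{lemR}. As $L_E\eta=0$, we have an indecomposable Frobenius manifold with $\dim\p\geq n$.

For $n\geq3$, Corollary \ref{frobbound} gives $\g=\p$ and $\dim\g=n$. Adding multiples of $e$ to a basis, we obtain near each point $n$ linearly independent eventual identities whose dual connections with parallel unit are flat. For $n=2$, the Cayley--Hamilton theorem and Lemma \ref{square} give $E^2\in\g$, so $\dim\g=3$. Products of these examples, with all factors of dimension two except at most one of dimension three, have $\dim\g=3\lfloor n/2\rfloor$.}
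\end{ex}

Thus the bounds of Theorem \ref{structure} for finite dimensional $\g$ are attained for every $n\geq2$. For $n\geq3$ the example also shows that Theorem \ref{nonres} fails without the assumption on the eigenvalues.

\subsection{The non-semi-simple case}

One would like Theorem \ref{structure} to hold on all $F$-manifolds. The following construction shows that it does not.

\begin{prop}\label{counter}
For every $r\geq1$ there is an indecomposable $F$-manifold of dimension $n=2r$, with a flat compatible torsion-free connection and parallel unit, such that
$$
n^2/4+1\leq\dim\p\leq\dim\g<\infty .
$$
\end{prop}

\begin{proof}
Let $Q$ be a commutative local $\K$-algebra of dimension $r$. Take $M=Q\times Q$, with points $(x,y)$, and the constant componentwise product on $TM$. For $X=(X_1,X_2)$ put $\sigma(X)=X_1-X_2\in Q$, and define
$$
\nabla_XY=X(Y)-\sigma(X)\sigma(Y)\,(1,1).
$$
This connection is torsion-free. Its coefficients are constant and $\sigma(e)=0$, so it is flat and $\nabla e=0$. It is compatible, because $\nabla_X(\circ)(Y,Z)=\sigma(X)\sigma(Y)\sigma(Z)\,(1,-1)$.

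A section of $\A$ is a pair $B=(B_1,B_2)$ of $Q$-valued functions. For $\zeta,\xi\in Q$, the first component of $\delta B((0,\zeta),(\xi,0))$ is $\theta_B(\zeta)\xi$, where
$$
\theta_B(\zeta)=d_yB_1(\zeta)+(B_1-B_2)\zeta .
$$
In particular $\delta(1,0)\neq0$. Since $Q$ is local, the only possible splitting is into the two factors $Q$, and so the family is not a product.

Translations of $M$ and automorphisms of $Q$, acting on both factors, preserve $\circ$ and $\nabla$. Hence $\dim\p\geq2r+\dim\mathrm{Der}\,Q$.

Next we bound $\g$. Let $\Lambda=L_\E+K\in\hat\g$. We have $L_\E B=\E(B)-[d\E,B]$. By Lemma \ref{pseudo}, $d\E$ is at each point the sum of a multiplication operator and a derivation of $Q\times Q$. Both preserve the two factors. So $\E=(F(x),G(y))$, with
$$
dF(\xi)=F'\xi+D_1\xi,\qquad dG(\zeta)=G'\zeta+D_2\zeta,
$$
where $F'(x),G'(y)\in Q$ and $D_1(x),D_2(y)\in\mathrm{Der}\,Q$.

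Take $B=(0,b)$ with $b\in Q$ constant, so that $\Lambda B=(0,K_2b-D_2b)$. The first component of the equation $\delta\Lambda B=\Lambda\delta B$, evaluated on $((0,\zeta),(1,0))$, reads
$$
(D_2b-K_2b)\zeta=D_1(b\zeta)-b(G'\zeta+D_2\zeta)-K_1b\zeta .
$$
That is, $(D_2-D_1)(b\zeta)=(K_2-K_1-G')\,b\zeta$. Taking $b=\zeta=1$ gives $K_2-K_1=G'$, and then $D_1=D_2$. Exchanging the two factors gives $K_1-K_2=F'$. Thus $D_1(x)=D_2(y)$ and $F'(x)=-G'(y)$, so all four are constant. It follows that $\dim\g\leq3r+\dim\mathrm{Der}\,Q$.

Finally choose $Q=\K\oplus\mathfrak m$ with $\mathfrak m^2=0$. Then $\dim\mathrm{Der}\,Q=(r-1)^2$, and $\dim\p\geq r^2+1$.
\end{proof}

\begin{rem}{\rm
With $Q=\K[\epsilon]/(\epsilon^r)$ and $r\geq2$, the same proof gives $n<3r-1\leq\dim\g<\infty$. So the bound $\max(n,3)$ already fails for two Jordan blocks. Theorem \ref{main} and Corollary \ref{conseq} apply to all these manifolds, but we do not know the optimal bound for finite dimensional $\g$ on arbitrary $F$-manifolds. Nor have we classified the algebras $\g$ which occur for resonant semi-simple Frobenius manifolds, beyond the restrictions of Corollary \ref{frobbound}.}
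\end{rem}

\begin{thebibliography}{99}

\bibitem{ABLR} A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi: {\it Riemannian $F$-manifolds, bi-flat $F$-manifolds, and flat pencils of metrics}, Int. Math. Res. Not. (2022).

\bibitem{AL1} A. Arsie, P. Lorenzoni: {\it From the Darboux--Egorov system to bi-flat $F$-manifolds}, J. Geom. Phys. 70 (2013).

\bibitem{AL2} A. Arsie, P. Lorenzoni: {\it $F$-manifolds, multi-flat structures and Painlev\'e transcendents}, arXiv:1501.06435.

\bibitem{AL3} A. Arsie, P. Lorenzoni: {\it Superpotentials for $F$-manifolds and bi-flat $F$-structures on the orbit spaces of reflection groups}, arXiv:2611.29736.

\bibitem{CLS} J. A. Cruz Morales, J. Liu, Y. Sheng: {\it $F$-algebroids and deformation quantization via pre-Lie algebroids}, arXiv:2203.11107.

\bibitem{DS1} L. David, I. A. B. Strachan: {\it Dubrovin's duality for $F$-manifolds with eventual identities}, Adv. Math. 226 (2011); arXiv:1006.0652.

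\bibitem{DS2} L. David, I. A. B. Strachan: {\it Symmetries of $F$-manifolds with eventual identities and special families of connections}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014); arXiv:1103.2045.

\bibitem{D1} B. Dubrovin: {\it Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer (1996).

\bibitem{D2} B. Dubrovin: {\it On almost duality for Frobenius manifolds}, arXiv:math/0307374.

\bibitem{HM} C. Hertling, Yu. I. Manin: {\it Weak Frobenius manifolds}, Int. Math. Res. Not. (1999).

\bibitem{KT} N. Kamran, K. Tenenblat: {\it Laplace transformation in higher dimensions}, Duke Math. J. 84 (1996).

\bibitem{KMS} Y. Konishi, S. Minabe, Y. Shiraishi: {\it Almost duality for Saito structure and complex reflection groups}, J. Integrable Syst. 3 (2018).

\bibitem{LPR} P. Lorenzoni, M. Pedroni, A. Raimondo: {\it $F$-manifolds and integrable systems of hydrodynamic type}, Arch. Math. (Brno) 47 (2011); arXiv:0905.4054.

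\bibitem{manin} Yu. I. Manin: {\it $F$-manifolds with flat structure and Dubrovin's duality}, Adv. Math. 198 (2005).

\bibitem{Ov} L. V. Ovsiannikov: {\it Group analysis of differential equations}, Academic Press (1982).

\bibitem{Ro} S. Romano: {\it 4-dimensional Frobenius manifolds and Painlev\'e VI}, arXiv:1209.3959.

\bibitem{Ts} S. P. Tsarev: {\it The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR Izv. 37 (1991).

\end{thebibliography}

\end{document}
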